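\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand{\pat}{\partial_t}
\newcommand{\paxx}{\partial_{x_2}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Sz}{\mathcal{S}^{2\times 2}_0}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{{\rm div}_x\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of non--uniqueness for the compressible Euler equations with smooth initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract:} Chiodaroli, Kreml, M\'acha and Schwarzacher showed that the two-dimensional isentropic Euler system with pressure $\rho^2$ has infinitely many bounded admissible weak solutions for some $C^\infty$ initial datum. We give a short and self-contained proof of their theorem, which also yields solutions for all positive times. A smooth compression wave is continued past its collapse by a subsolution which is at rest and independent of time, with variable density and constant normal stress. The Rankine--Hugoniot conditions on the two interfaces then decouple and are solved by explicit formulas. The interfaces and the wave are obtained by a single quadrature.

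\section{Introduction}

We consider the isentropic Euler system in the plane for the density $\rho>0$ and the velocity $v$,
\begin{align}
\pat \rho + \Div (\rho v) &= 0, \label{eq:CE}\\
\pat (\rho v) + \Div (\rho v \otimes v) + \nabla_x p(\rho) &= 0, \label{eq:ME}\\
(\rho,v)(0,\cdot) &= (\rho^0, v^0). \label{eq:IC}
\end{align}
Throughout the paper $p(\rho)=\rho^2$, so the total energy is $E=\rho^2+\frac12\rho|v|^2$. A bounded distributional solution is \textit{admissible} if
\begin{equation}\label{eq:EI}
\pat E + \Div \big((E+p(\rho))v\big) \leq 0
\end{equation}
in the sense of distributions, up to and including the initial time.

De Lellis and Sz\'ekelyhidi \cite{DLSz1}, \cite{DLSz2} discovered by convex integration that \eqref{eq:EI} does not select a unique solution for certain bounded data. Examples with a regular initial density followed in \cite{Ch} and \cite{Fe}, and such ``wild'' data are now known to be dense, see \cite{BM} and the references there. In all these results uniqueness fails immediately, which cannot happen for smooth data. Chiodaroli, De Lellis and Kreml \cite{CDK}, building on \cite{Sz}, found Lipschitz data for which it fails after a compression wave has collapsed into a jump. The passage to $C^\infty$ data is due to Chiodaroli, Kreml, M\'acha and Schwarzacher \cite{CKMS}. Their theorem is the following statement on a short interval $(0,T+\delta_0)$ in place of $(0,\infty)$.

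\begin{theorem}\label{t:main}
Let $p(\rho)=\rho^2$ and $T>0$. There is a bounded datum $(\rho^0,v^0)\in C^\infty(\R^2)$ for which \eqref{eq:CE}--\eqref{eq:IC} has infinitely many bounded admissible weak solutions on $(0,\infty)\times\R^2$ with $\inf\rho>0$. On the time interval $(0,T)$ each of them equals the unique $C^\infty$ solution.
\end{theorem}

After the collapse, the oscillations occupy a wedge. The obstacle created by smoothness is that the states on the two sides of this wedge are not constant. In \cite{CKMS} the density in the wedge is kept constant. The mean momentum there must then vary in time, and this couples the two interfaces through a singular differential equation, which is solved by a fixed point argument. The smoothness of the datum is then recovered from estimates on all derivatives of an iterated logarithmic profile.

We avoid both steps. First, we let the density in the wedge depend on $x_2$, and we take the mean momentum to be zero and the mean normal stress to be a constant. The averaged equations in the wedge then hold trivially and the two interfaces do not interact. The speed of an interface and the density behind it are explicit functions of the state in front of it. Second, we prescribe, as a smooth function, the time at which each characteristic of the wave enters the wedge. The smoothness of the wave then follows from the inverse function theorem.

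Several ingredients are borrowed. From \cite{CKMS} we take the overall scheme, the idea of tracing the datum back from the interfaces, and the device of keeping $(E+p)/\rho$ constant where the oscillations take place. Convex integration over a time-independent, non-constant density appears in \cite{Ch}. The constants in Section \ref{s:main} are a perturbation of the explicit example in \cite[Section 6]{CDK}; an auxiliary jump is also used, for Riemann data, in \cite{KM}. The convex integration lemma is not new, but we prove it, so that the argument depends on none of these papers.

Section \ref{s:cw} constructs a smooth compression wave bounded by interfaces with a given speed law. Section \ref{s:ss} contains the convex integration and the passage from subsolutions to solutions. In Section \ref{s:main} we solve the jump conditions and conclude.

\begin{remark}
All densities in this paper are positive, and we use the velocity $v$ and the momentum $m=\rho v$ interchangeably. Functions and sets defined in the $(t,x_2)$-plane are extended to $\R\times\R^2$ independently of $x_1$.
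\end{remark}

\section{Smooth compression wave}\label{s:cw}

Given a constant $w\in\R$, put
\begin{equation}\label{eq:V}
V(r)=w-\sqrt{8r},\qquad \lambda(r)=V(r)-\sqrt{2r}\qquad (r>0).
\end{equation}
Then $\lambda'<0$, $(rV)'=\lambda$ and $(rV^2+r^2)'=\lambda^2$. Hence every smooth positive solution $\rho_0(t,x_2)$ of
\begin{equation}\label{eq:Bur}
\pat\rho_0+\lambda(\rho_0)\paxx\rho_0=0
\end{equation}
gives a solution $(\rho,v)=(\rho_0,(0,V(\rho_0)))$ of \eqref{eq:CE}--\eqref{eq:ME}. This is the classical simple wave of the first family, see \cite{Da}. Being smooth, it satisfies \eqref{eq:EI} with equality.

The next lemma produces such a wave below a V-shaped curve $t=h(x_2)$. The two branches of the curve move with a speed which is a prescribed function $\nu$ of the adjacent density.

\begin{lemma}\label{l:wave}
Let $I_-,I_+\subset(0,\infty)$ be disjoint compact intervals containing $1$ and $4$, respectively, in their interiors. Let $\nu$ be smooth near $I_-\cup I_+$ and assume
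\begin{equation}\label{eq:signs}
\nu<0<\lambda\quad\text{on } I_-,\qquad\qquad \lambda<0<\nu\quad\text{on } I_+.
\end{equation}
Then there are a continuous function $h:\R\to[T,\infty)$, smooth on $\R\setminus\{0\}$ and with $h(0)=T$, and a smooth solution $\rho_0$ of \eqref{eq:Bur} in $\{t<h(x_2)\}$ with values in $[\min I_-,\max I_+]$, such that the following holds. The function $\rho_0$ is smooth up to the curve $t=h(x_2)$ for $x_2\neq0$, and its trace $\hat\rho(x_2)=\rho_0(h(x_2),x_2)$ satisfies
\begin{equation}\label{eq:front}
\hat\rho(x_2)\in I_\pm,\qquad h'(x_2)=\frac{1}{\nu(\hat\rho(x_2))}\qquad\text{for }\pm x_2>0.
\end{equation}
\end{lemma}

\begin{proof}
We label the characteristics by $s\in\R$. The characteristic $s$ will carry the density $g(s)$ and end at the point $(t,x_2)=(\tau(s),y(s))$. Choose
\begin{itemize}
\item a smooth nondecreasing $g:\R\to[\min I_-,\max I_+]$ with $g(-1)=1$, $g(1)=4$ and $g'>0$ on $[-1,1]$, so that $g(s)\in I_\pm$ for $\pm s\geq1$;
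\item a smooth even $\tau$ with $\tau=T$ on $[-1,1]$, $\tau'>0$ on $(1,\infty)$ and $\tau(s)\to\infty$ as $s\to\infty$.
\end{itemize}
Extend $\nu$ from $I_-\cup I_+$ to a smooth function on $(0,\infty)$ and set
\[
y(s)=\int_0^s\nu(g(s'))\,\tau'(s')\,{\rm d}s',\qquad
\Phi(t,s)=y(s)+\lambda(g(s))\,(t-\tau(s)).
\]
Both functions are smooth. We have $y=0$ on $[-1,1]$, and \eqref{eq:signs} gives $y'>0$ for $|s|>1$ and $y(s)\to\pm\infty$ as $s\to\pm\infty$. So $h(y(s))=\tau(s)$ defines a continuous function $h$ with $h(0)=T$. It is smooth away from $0$, where $h'(y(s))=1/\nu(g(s))$.

Now consider
\begin{equation}\label{eq:jac}
\partial_s\Phi(t,s)=(\nu-\lambda)(g(s))\,\tau'(s)+|\lambda'(g(s))|\,g'(s)\,(\tau(s)-t),\qquad t\leq\tau(s).
\end{equation}
Both terms are nonnegative. The first is positive if $|s|>1$, by \eqref{eq:signs}. The second is positive if $|s|\leq1$ and $t<T$. Moreover $\pm\Phi(t,s)\geq\pm y(s)$ when $\pm s>1$ and $t\leq\tau(s)$, so $\Phi(t,s)\to\pm\infty$ as $s\to\pm\infty$.

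For $t<T$ it follows that $\Phi(t,\cdot)$ is an increasing bijection of $\R$. For $t\geq T$ write $t=\tau(s_t)$ with $s_t\geq1$. Since $\Phi(t,\pm s_t)=y(\pm s_t)$, the function $\Phi(t,\cdot)$ maps $\{|s|>s_t\}$ bijectively onto $\R\setminus[y(-s_t),y(s_t)]=\{h>t\}$. Therefore $(t,s)\mapsto(t,\Phi(t,s))$ is a diffeomorphism of $\{t<\tau(s)\}$ onto $\{t<h(x_2)\}$. By \eqref{eq:jac} it is also a local diffeomorphism at the points $(\tau(s),s)$ with $|s|>1$.

Define $\rho_0(t,\Phi(t,s))=g(s)$. This function is smooth, up to the curve if $x_2\neq0$. Differentiating its definition in $t$ gives \eqref{eq:Bur}, and $\hat\rho(y(s))=g(s)$ for $|s|>1$ gives \eqref{eq:front}.
\end{proof}

Since $h\geq T$, the wave is smooth in $[0,T)\times\R^2$. It is the only classical solution there with its initial value, for the usual reason. In the variables $Z=(\sqrt{8\rho},v)$ the system reads $\pat Z+\sum_jA_j(Z)\partial_{x_j}Z=0$ with symmetric matrices $A_j$ that are linear in $Z$. If $Z$ is the wave and $Z+Y$ is another classical solution with the same datum, then
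\[
\pat Y+\sum_jA_j(Z)\partial_{x_j}Y=-\sum_jA_j(Y)\partial_{x_j}(Z+Y).
\]
As $Z$ is bounded, the $L^2$ estimate on truncated backward cones and Gronwall's lemma give $Y=0$.

\section{Subsolutions}\label{s:ss}

Let $\Sz$ denote the trace-free symmetric $2\times2$ matrices. The following lemma goes back to \cite{DLSz1}, \cite{DLSz2}. More general versions with variable coefficients are \cite[Proposition 1]{LXX} and \cite[Lemma 3.2]{CKMS}. We need only one solution and only zero mean momentum.

\begin{lemma}\label{l:CI}
Let $\Omega\subset\R\times\R^2$ be a nonempty open set. Let $\rho$ be a positive function and $R$ a field of symmetric positive definite $2\times2$ matrices, both continuous on $\Omega$, with $\rho$, $1/\rho$ and $R$ bounded. Then there is $(m,U)\in L^\infty(\R\times\R^2;\R^2\times\Sz)$, vanishing outside $\Omega$, such that
\begin{equation}\label{eq:lin}
\Div m=0,\qquad \pat m+\Div U=0
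\end{equation}
in the sense of distributions on $\R\times\R^2$, and
\begin{equation}\label{eq:con}
\frac{m\otimes m}{\rho}=R+U\qquad\text{a.e. in }\Omega.
\end{equation}
\end{lemma}

\subsection{Proof of Lemma \ref{l:CI}}

We add localized plane waves as in \cite{DLSz1}, \cite{DLSz2}, and obtain strong convergence from controlled weak convergence, in the spirit of \cite{MS}.

The identity \eqref{eq:con} implies $|m|^2=\rho\tr R$, so it bounds $m$ and $U$ in terms of the given bounds. We may therefore work separately in each open cube of a unit grid and add the results. Thus we assume that $\Omega$ is bounded, and write $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$.

Let $X_0$ be the set of solutions $(m,U)\in C_c^\infty(\Omega;\R^2\times\Sz)$ of \eqref{eq:lin} whose \textit{defect}
\[
S=R+U-\frac{m\otimes m}{\rho}
\]
is positive definite in $\Omega$. It contains $(0,0)$. Let $\sigma$ denote the larger eigenvalue of $S$. Since $0<\tr S=\tr R-|m|^2/\rho$, there is $M\geq1$ such that $1/\rho$, $|m|$ and $\sigma$ are at most $M$ for every element of $X_0$.

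\medskip
\noindent\textbf{Claim.} \textit{There is $\kappa>0$ such that for every $(m,U)\in X_0$ one can find a sequence $(m^N,U^N)\in X_0$ with $m^N\rightharpoonup m$ in $L^2$ and $\lim_N\|m^N-m\|^2>\kappa\|\sigma\|^2$.}
\medskip

Fix a point $z\in\Omega$. Let $\xi$ be a unit eigenvector of $S(z)$ for $\sigma(z)$, and let $\eta$ satisfy $\eta^\perp=\xi$, where $\eta^\perp=(-\eta_2,\eta_1)$. Set
\[
c=\frac{m(z)\cdot\eta}{\rho(z)},\qquad W=c\,(\xi\otimes\eta+\eta\otimes\xi)\in\Sz,\qquad A=\frac{\sigma(z)}{4M^2}.
\]
Adding $a(\xi,W)$ to $(m,U)$ changes the defect at $z$ into
\[
S(z)-\frac{2a\,m(z)\cdot\xi+a^2}{\rho(z)}\,\xi\otimes\xi.
\]
If $|a|\leq A$, the fraction is at most $3M^2A=\frac34\sigma(z)$, so this matrix is positive definite. By continuity, every sufficiently small closed ball $B\subset\Omega$ centred at $z$ has two properties: the defect of $(m,U)+a(\xi,W)$ is positive definite on $B$, uniformly for $|a|\leq A$, and $\sigma\leq2\sigma(z)$ on $B$.

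For any smooth function $\Theta(t,x)$ the pair
\[
\mathcal L\Theta=\big(\nabla^\perp\Delta\Theta,\;-\pat(\nabla\otimes\nabla^\perp+\nabla^\perp\otimes\nabla)\Theta\big),
\]
where $\nabla$, $\nabla^\perp$ and $\Delta$ act in $x$, takes values in $\R^2\times\Sz$ and solves \eqref{eq:lin}. Take a smooth cut-off $0\leq\chi\leq1$ supported in $B$ with $\int\chi^2\geq|B|/2$, and let $\varphi=\eta\cdot x-ct$. Then, uniformly as $N\to\infty$,
\[
\mathcal L\big(-AN^{-3}\chi\sin N\varphi\big)=A\chi\cos(N\varphi)\,(\xi,W)+O(1/N).
\]
For large $N$ we can add this perturbation to $(m,U)$ and remain in $X_0$. Its first component tends weakly to zero, and the squared norm of that component tends to
\[
\frac{A^2}{2}\int\chi^2\geq\frac{\sigma(z)^2|B|}{64M^4}\geq\frac{1}{256M^4}\int_B\sigma^2.
\]
By Vitali's covering theorem, finitely many disjoint balls of this kind carry more than half of $\int_\Omega\sigma^2$. Perturbing in all of them proves the Claim with $\kappa=1/(512M^4)$.

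\medskip
Starting from $(m_0,U_0)=(0,0)$, use the Claim to choose $(m_k,U_k)\in X_0$, with defects $S_k$ and larger eigenvalues $\sigma_k$, such that
\[
\|m_{k+1}-m_k\|^2\geq\kappa\|\sigma_k\|^2,\qquad |\langle m_{k+1}-m_k,m_j\rangle|\leq2^{-k}\quad\text{for all } j\leq k.
\]
For $l>k$ the second condition gives
\[
0\leq\|m_l-m_k\|^2=\|m_l\|^2-\|m_k\|^2-2\langle m_l-m_k,m_k\rangle\leq\|m_l\|^2-\|m_k\|^2+2^{2-k}.
\]
This shows first that the bounded sequence $\|m_k\|^2$ converges, and then that $m_k$ converges in $L^2$. By the first condition $\sigma_k\to0$, and hence $S_k\to0$, in $L^2$. Since $|m_k|\leq M$, also $U_k=S_k-R+m_k\otimes m_k/\rho$ converges in $L^2$. The limit, extended by zero, satisfies \eqref{eq:lin} and \eqref{eq:con}. \qed

\subsection{From subsolutions to solutions}

For $h$ and $\rho_0$ as in Lemma \ref{l:wave}, write
\[
P_0=\{t<h(x_2)\},\qquad P_\pm=\{t>h(x_2),\ \pm x_2>0\},
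\]
and let $v_0=V(\rho_0)$ and $E_0=\rho_0^2+\frac12\rho_0v_0^2$ in $P_0$.

\begin{definition}\label{d:sub}
An admissible subsolution at rest behind the wave $\rho_0$ consists of constants $q,K_-,K_+$ and a positive function $\rho_1(x_2)$, continuous for $x_2\neq0$ and with $\rho_1$, $1/\rho_1$ bounded, which have the following properties.
\begin{itemize}
\item[(i)] The matrix $R=\diag\big(2K_\pm\rho_1-3\rho_1^2-q,\ q-\rho_1^2\big)$ is positive definite for $\pm x_2>0$.
\item[(ii)] The functions
\[
(\overline\rho,\overline m,\overline\Pi,\overline E,\overline F)=
\begin{cases}
\big(\rho_0,\ \rho_0v_0,\ \rho_0v_0^2+\rho_0^2,\ E_0,\ (E_0+\rho_0^2)v_0\big)&\text{in }P_0,\\[2pt]
\big(\rho_1,\ 0,\ q,\ K_\pm\rho_1-\rho_1^2,\ 0\big)&\text{in }P_\pm
\end{cases}
\]
satisfy, in the sense of distributions,
\begin{equation}\label{eq:sub}
\pat\overline\rho+\paxx\overline m=0,\qquad \pat\overline m+\paxx\overline\Pi=0,\qquad \pat\overline E+\paxx\overline F\leq0.
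\end{equation}
\end{itemize}
\end{definition}

\begin{propo}\label{p:main}
For every such subsolution there is a bounded admissible weak solution on $(0,\infty)\times\R^2$ with density $\overline\rho$ and energy $\overline E$ which equals $(\rho_0,(0,v_0))$ in $P_0$.
\end{propo}

\begin{proof}
Apply Lemma \ref{l:CI} with $\rho_1$ and $R$ in $P_-$ and in $P_+$ to obtain $(m_\pm,U_\pm)$. Set
\[
\rho=\overline\rho,\qquad m=(0,\overline m)+m_-+m_+.
\]
In $P_\pm$ the trace of \eqref{eq:con} gives $E=\rho_1^2+\frac12\tr R=K_\pm\rho_1-\rho_1^2$, that is, $(E+\rho^2)/\rho=K_\pm$. Consequently $E=\overline E$ almost everywhere, and
\[
\frac{m\otimes m}{\rho}+\rho^2\id=\diag(b,\overline\Pi)+U_-+U_+,\qquad
(E+\rho^2)\frac m\rho=(0,\overline F)+K_-m_-+K_+m_+,
\]
where $b=\rho_0^2$ in $P_0$ and $b=R_{11}+\rho_1^2$ in $P_\pm$. Since $b$ does not depend on $x_1$, adding \eqref{eq:lin} to \eqref{eq:sub} yields \eqref{eq:CE}, \eqref{eq:ME} and \eqref{eq:EI}. The solution is smooth for $t<T$, so the initial conditions hold classically.
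\end{proof}

\section{The existence of a subsolution}\label{s:main}

\subsection{The conditions on the interfaces}\label{ss:RH}

The relations \eqref{eq:sub} hold with equality in $P_0$. They also hold with equality in the whole wedge $\{t>h(x_2)\}$, including the half-line $x_2=0$, because there $\overline\rho,\overline m,\overline E$ do not depend on $t$ and the fluxes $\overline m,\overline\Pi,\overline F$ are constant. The vertex $(T,0)$ can be ignored: all functions are bounded, so cutting off a test function in a disc of radius $\delta$ around it causes an error $O(\delta)$.

Only the curve $t=h(x_2)$, $x_2\neq0$, remains. A pair of functions $(a,f)$ contributes to $\pat a+\paxx f$ the measure $([a]-h'[f])\,{\rm d}x_2$ on this curve, where $[\,\cdot\,]$ is the value above minus the value below. At a point of the curve, let $r$ and $V=V(r)$ be the density and velocity below, let $\theta$ be the density above, and let $h'=1/\nu$. The two equations in \eqref{eq:sub} become
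\begin{equation}\label{eq:RH}
\nu(r-\theta)=rV,\qquad \nu rV=rV^2+r^2-q.
\end{equation}
Whenever $V(r)\neq0$ and $D(r):=q-r^2-rV(r)^2>0$, they are solved by
\begin{equation}\label{eq:sol}
\nu(r)=-\frac{D(r)}{rV(r)},\qquad \theta(r)=\frac{r(q-r^2)}{D(r)}\geq r.
\end{equation}
We turn to the energy, with $K$ standing for $K_\pm$. Since $V/\nu=1-\theta/r$ and $(E_0+r^2)/r=2r+\frac12V^2$, we have
\[
[\overline E]-h'[\overline F]=K\theta-\theta^2+r^2-\theta\Big(2r+\frac{V^2}{2}\Big)=\frac12\big(2K\theta-3\theta^2-q-H\big),
\]
where
\[
H(r):=\theta V^2-(q-\theta^2)-2(\theta-r)^2.
\]
Thus the inequality in \eqref{eq:sub} and condition (i) of Definition \ref{d:sub} both hold as soon as
\begin{equation}\label{eq:ineq}
q>\theta(r)^2,\qquad 0<2K\theta(r)-3\theta(r)^2-q<H(r)
\end{equation}
for the densities $r$ that occur on the interface. Finally, \eqref{eq:sol} gives $r\theta V^2=(\theta-r)(q-r^2)$, from which
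\begin{equation}\label{eq:H}
rH=(\theta-r)^3+(\theta-2r)(q-\theta^2).
\end{equation}

\subsection{Choice of the constants}

\begin{lemma}\label{l:const}
There are $w$ and $q$ such that $V(1)>\lambda(1)>0>V(4)>\lambda(4)$ and
\[
D(r)>0,\qquad q>\theta(r)^2,\qquad H(r)>0\qquad\text{for } r=1\text{ and }r=4.
\]
\end{lemma}

\begin{proof}
For $\ep>0$ let $q=(4+\ep)^2+\ep^3/4$, and choose $w$ in \eqref{eq:V} so that
\[
V(4)=-\sqrt{\frac{\ep\,(q-16)}{4(4+\ep)}}.
\]
Then $\lambda(4)<V(4)<0$, and \eqref{eq:sol}, \eqref{eq:H} give
\[
D(4)=\frac{4(q-16)}{4+\ep}>0,\qquad \theta(4)=4+\ep,\qquad q-\theta(4)^2=\frac{\ep^3}{4}>0,\qquad 4H(4)=\frac{\ep^4}{4}>0.
\]
As $\ep\to0$ we have $q\to16$ and $V(1)=V(4)+\sqrt8\to\sqrt8$, so that
\[
\lambda(1)\to\sqrt2,\qquad D(1)\to7,\qquad \theta(1)\to\frac{15}{7}.
\]
Hence $2<\theta(1)<3<\sqrt q$ for small $\ep$. Both terms in \eqref{eq:H} are then positive at $r=1$.
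\end{proof}

\subsection{Construction of the initial data}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $w$ and $q$ from Lemma \ref{l:const}. By \eqref{eq:sol} we have $\nu(1)<0<\lambda(1)$ and $\lambda(4)<0<\nu(4)$. Since $H(1)$ and $H(4)$ are positive, we can choose $K_-$ satisfying \eqref{eq:ineq} at $r=1$ and $K_+$ satisfying \eqref{eq:ineq} at $r=4$. All these inequalities are strict. So there are disjoint compact intervals $I_-$ and $I_+$, with $1$ and $4$ in their interiors, and a nonempty open interval $J$ such that
\begin{itemize}
\item $V\neq0$, $D>0$ and \eqref{eq:signs} hold on $I_-$ and $I_+$;
\item \eqref{eq:ineq} holds on $I_+$ with $K=K_+$, and on $I_-$ with every $K\in J$.
\end{itemize}
Apply Lemma \ref{l:wave} with the function $\nu$ from \eqref{eq:sol}, and define
\[
\rho^0=\rho_0(0,\cdot),\qquad v^0=(0,V(\rho^0)),\qquad \rho_1(x_2)=\theta(\hat\rho(x_2)).
\]
The datum $(\rho^0,v^0)$ is bounded and of class $C^\infty$. The function $\rho_1$ is smooth for $x_2\neq0$ and takes values in the compact set $\theta(I_-\cup I_+)\subset(0,\infty)$. By \eqref{eq:front} and Section \ref{ss:RH}, $(q,K_-,K_+,\rho_1)$ is an admissible subsolution at rest for every $K_-\in J$.

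Proposition \ref{p:main} now gives, for each $K_-\in J$, a bounded admissible weak solution on $(0,\infty)\times\R^2$ with $\inf\rho>0$. All these solutions have the datum $(\rho^0,v^0)$. For $t<T$ they equal the compression wave, which is the unique $C^\infty$ solution by Section \ref{s:cw}. They are pairwise different, because their energy in the nonempty open set $P_-$ is $K_-\rho_1-\rho_1^2$.
\end{proof}

\end{document}
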